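\documentclass{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\res}{G^{\mathrm{res}}}
\newcommand{\mut}{G^{\mathrm{mut}}}
\newcommand{\sel}{\overline G^{\mathrm{sel}}}
\newcommand{\Enu}{\mathbb E_\nu}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{\LARGE A short proof of the Fleming-Viot limit for mutation
  modifiers under fluctuating selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
  \footnotetext{\emph{AMS subject classification.} {\tt 60F17}
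    (Primary) {\tt 92D15} (Secondary).}%
  \footnotetext{\emph{Keywords and phrases.} Fleming-Viot process,
    random environment, martingale problem, exponential tilting,
    maximum principle}}

\begin{abstract}
  We consider a large population in which one locus sets the mutation
  rate at a second locus, whose fitness function is redrawn at a high
  rate. Baumdicker, Huss and Pfaffelhuber identified the limit of fast
  fluctuations as the unique solution of a martingale problem. We give
  a short proof of their theorem which uses neither a dual process nor
  a perturbation theorem for semigroups. Selection acts by
  exponentially tilting the population, and uniqueness follows from a
  maximum principle in the tilt. The argument applies to every
  selection intensity. As an application, we obtain the diffusion limit
  for two bi-allelic loci with no restriction on the parameters.
\end{abstract}

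\section{Introduction}
Mutation rates are heritable, and therefore they evolve. Modifier
theory describes this by a locus which has no effect on fitness, but
controls how often a second, selected locus mutates. In a constant
environment, alleles which lower the rate are favored
\citep{KM74,LF86}. If fitnesses vary at random, higher rates can be
favored as well \citep{Gil81}.

Fluctuations which are both strong and fast act on allele frequencies
like a white noise. For two alleles, diffusion limits of this kind were
proved by \citet{HPP15} and \citet{BEK18}. Fleming-Viot processes whose
fitness function is a c\`adl\`ag stochastic process were studied by
\citet{Jam17}. The white noise limit with a continuum of alleles, both
at a modifier locus and at a selected locus, is Theorem~1 of
\citet*{BHP19}. Their proof, the only one we know of, combines a
perturbation theorem for semigroups with a function-valued dual
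process. The dual has five kinds of transitions and gains variables at
a quadratic rate. A bound on the selection intensity is imposed in
order to keep it from exploding.

Here we prove the theorem without these tools. The difficulty is
uniqueness for the limit. On polynomials of degree $n$, both resampling
and the averaged selection term have size $n^2$, so the former
dominates the latter only if selection is weak. We avoid this
comparison. Selection with fitness $z$ moves a population $x$ along the
explicit flow $t\mapsto e^{tz}x/\langle x,e^{tz}\rangle$. Hence, if we
take moments after tilting the population by $e^w$, selection merely
shifts $w$. For small $w$, the chain rule shows that the tilt hardly
changes resampling. Large $w$ are dealt with by a quadratic weight.

Several ingredients have a history. The corrected test functions which
identify the limit go back to \citet{Kur73}, and they also appear in
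\citet{HPP15}, \citet{BEK18} and \citet{BHP19}. Removing a noise by
means of its flow is the idea of \citet{Dos77} and \citet{Sus78}.
Resolvent estimates for perturbations of the resampling operator are
due to \citet{DM95}, and coalescence is used to offset a growing degree
in \citet{BHP19}. Our weight plays the role of localization in the
sense of \citet{SV79}.

In Section~\ref{S2}, we introduce the model and prove the convergence
result (Theorem~\ref{T1}). In Section~\ref{S3}, we read off the case of
two alleles at each locus (Theorem~\ref{T2}).

\begin{remark}[Notation]
  Let $I:=[0,1]$. For a compact metric space $S$, we write $\cC(S)$ for
  the continuous functions with the supremum norm $\|\cdot\|$, and
  $\cP(S)$ for the probability measures with the weak topology. Signed
  measures $\eta$ are always finite. We identify them with the bounded
  linear functionals $F\mapsto\langle\eta,F\rangle$ on $\cC(S)$, so
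  that $\|\eta\|$ is the total variation norm. For a bounded operator
  $U$ on $\cC(S)$, we define $\eta U$ by
  $\langle\eta U,F\rangle:=\langle\eta,UF\rangle$.

  Processes have c\`adl\`ag paths, and $\Rightarrow$ is convergence in
  law, with the Skorohod topology on path space. A process $X$ solves
  the $(G,\Pi,\mu)$-martingale problem if $X_0\sim\mu$ and
  $F(X_t)-\int_0^tGF(X_s)ds$ is a martingale for all $F\in\Pi$. The
  problem is well-posed if a solution exists and its law is unique.
\end{remark}

\section{The Fleming-Viot system and its limit under fast fluctuations}
\label{S2}
An individual has a type $a=(u,v)$. At rate $u$, its allele $v$ at the
selected locus is replaced by a draw from $\beta(v,\cdot)$. In
environment $z$, its fitness is $N\sigma z(v)$. At rate $N^2\gamma$,
the environment is replaced by an independent draw from $\nu$. We are
interested in the distribution of types as $N\to\infty$.

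\begin{remark}[Assumptions, state space and polynomials]\mbox{}
  \begin{enumerate}
  \item Fix $\vartheta,\sigma,L\geq0$, $\gamma>0$ and a weakly
    continuous transition kernel $\beta$ on $I$. The type space is
    $E:=[0,\vartheta]\times I$. Mutation is described by the kernel
    $q((u,v),\cdot):=u\cdot\delta_u\otimes\beta(v,\cdot)$ on $E$, which
    is weakly continuous and has mass at most $\vartheta$. Functions on
    $I$ are viewed as functions on $E$ through the coordinate $v$.
  \item Let $\cZ\subseteq\cC(I)$ be the compact set of $L$-Lipschitz
    functions with $z(0)=0$, and let $\nu\in\cP(\cZ)$ satisfy
    \begin{align}\label{eq:centered}
      \Enu[Z(v)]=0,\qquad v\in I.
    \end{align}
    Requiring $z(0)=0$ is no restriction. The dynamics below depend
    only on fitness differences, and passing from $z$ to $z-z(0)$
    preserves \eqref{eq:centered}.
  \item For $n\geq1$ and $\phi\in\cC(E^n)$, the polynomial with kernel
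    $\phi$ is $\Phi^{n,\phi}(x):=\langle x^n,\phi\rangle$,
    $x\in\cP(E)$, where $x^n$ is the product measure. The polynomials
    form an algebra $\Pi_1$, which is dense in $\cC(\cP(E))$ by the
    Stone-Weierstrass theorem. We set
    $$\cB_n:=\{\Phi^{n,\phi}:\|\phi\|\leq1\}.$$
  \item We write $\phi^{k\to a}$ for $\phi$ with its $k$th argument set
    to $a$. The map $\theta_{kl}:E^n\to E^n$ overwrites the $l$th entry
    by the $k$th, and $z_k$ is $z$ evaluated at the $k$th entry.
  \end{enumerate}
\end{remark}

\begin{definition}[Fleming-Viot process with mutation modifier and
  fluctuating selection]\label{def:mp}
  For $\Phi=\Phi^{n,\phi}$ and $z\in\cC(I)$, let
  \begin{align*}
    \res\Phi(x)&:=\sum_{k\neq l}\langle x^n,\phi\circ\theta_{kl}-\phi\rangle,\\
    \mut\Phi(x)&:=\sum_{k=1}^n\int x^n(d\mathbf a)\int q(a_k,db)\,
                 (\phi^{k\to b}-\phi)(\mathbf a),\\
    V_z\Phi(x)&:=\sum_{k=1}^n\langle x^{n+1},\phi\cdot(z_k-z_{n+1})\rangle,
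  \end{align*}
  where the first sum is over ordered pairs, and let $G_0:=\res+\mut$.
  On the linear span $\Pi$ of the functions
  $(x,z)\mapsto\Phi(x)z(v_1)\cdots z(v_m)$ with $\Phi\in\Pi_1$,
  $m\geq0$ and $v_i\in I$, set
  $$G_NF(x,z):=(G_0+N\sigma V_z)F(\cdot,z)(x)
  +N^2\gamma\big(\Enu[F(x,Z)]-F(x,z)\big).$$
  By $(X^N,Z^N)$ we denote any $\cP(E)\times\cZ$-valued solution of the
  martingale problem for $(G_N,\Pi)$.
\end{definition}

\noindent
This is the model of \citet{BHP19}. For any initial law, a solution is
obtained by running the classical Fleming-Viot process with selection
\citep[Section~3]{EK93} between the jumps of the environment. We will
not need its uniqueness.

\begin{remark}[The generator terms as derivatives]\label{rem:der}
  For $a\in E$ and $j=1,2$, write
  $$\partial_a^jF(x):=\frac{d^j}{ds^j}F\big((1-s)x+s\delta_a\big)\Big|_{s=0+}.$$
  If $\Phi=\Phi^{n,\phi}$ and $\|\phi\|\leq1$, then $\partial_a\Phi$ and
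  $\partial_a^2\Phi$ are the polynomials with kernels
  $$\sum_k(\phi^{k\to a}-\phi)\qquad\text{and}\qquad
  \sum_{k\neq l}(\phi^{k\to a,\,l\to a}-\phi^{k\to a}-\phi^{l\to a}+\phi).$$
  These kernels are bounded by $2n$ and $4n(n-1)$, and they are jointly
  continuous in $a$ and the $n$ variables. Integrating them gives
  \begin{align}\label{eq:der}
    \res\Phi(x)=\int x(da)\,\partial_a^2\Phi(x),\qquad
    \mut\Phi(x)=\iint x(da)\,q(a,db)\,(\partial_b-\partial_a)\Phi(x).
  \end{align}
  For $w\in\cC(I)$, define the \emph{tilt} $T_w$, an isometry of
  $\cC(\cP(E))$, by
  $$T_wF(x):=F\Big(\frac{e^wx}{\langle x,e^w\rangle}\Big).$$
  Directly from the definitions, for $\Phi\in\Pi_1$,
  $w,\zeta\in\cC(I)$ and $z\in\cZ$,
  \begin{align}\label{eq:flow}
    T_\zeta T_w=T_{w+\zeta},\qquad
    \frac d{ds}T_{sz}\Phi=T_{sz}V_z\Phi,\qquad
    V_z\cB_n\subseteq Ln\,\cB_{n+1}.
  \end{align}
\end{remark}

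\begin{theorem}[Limit of fast fluctuations]\label{T1}
  Let $G:=\res+\mut+\sel$, where
  $$\sel\Phi:=\frac{\sigma^2}\gamma\,\Enu[V_Z^2\Phi],\qquad\Phi\in\Pi_1.$$
  For every $\mu_1\in\cP(\cP(E))$, the $(G,\Pi_1,\mu_1)$-martingale
  problem is well-posed. If $X$ is its solution and
  $X_0^N\Rightarrow X_0$, then $X^N\Rightarrow X$ as $N\to\infty$.
\end{theorem}

\begin{remark}[Comparison with \citealp{BHP19}]\mbox{}
  \begin{enumerate}
  \item For $\Phi=\Phi^{n,\phi}$, the polynomial $V_z^2\Phi$ has the
    kernel
    $$\phi\cdot\Big(\sum_{k\leq n}z_k-nz_{n+1}\Big)
    \Big(\sum_{l\leq n+1}z_l-(n+1)z_{n+2}\Big).$$
    Multiply out, and use that the last two variables can be exchanged
    under $x^{n+2}$. With $\chi_{kl}:=\Enu[Z_kZ_l]$, this gives
    $$\sel\Phi(x)=\frac{\sigma^2}\gamma\Big\langle x^{n+2},\phi\cdot\Big(
    \sum_{k,l=1}^n\chi_{kl}-2n\sum_{k=1}^n\chi_{k,n+1}
    -n\chi_{n+1,n+1}+n(n+1)\chi_{n+1,n+2}\Big)\Big\rangle.$$
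    This is the operator in their Theorem~1, with like terms collected.
  \item Their theorem assumes $2\sigma^2/\gamma<1$, but allows any $L$
    and $\nu$. Replacing $(\sigma,Z,L)$ by $(\sigma/c,cZ,cL)$ changes
    neither $X^N$ nor $G$. So their statement is equivalent to
    Theorem~\ref{T1}, and a proof has to cover selection of any
    strength. Their dual uses $\chi_{kl}$ and $1-\chi_{kl}$ as weights,
    which are convex weights only under the normalization
    $0\leq\chi_{kl}\leq1$. We need no such normalization.
  \end{enumerate}
\end{remark}

\begin{remark}[Standard facts used in the proof]\label{rem:tools}
  The numbers refer to \citet{EK86}.
  \begin{enumerate}
  \item \emph{Tightness} (Theorems~3.9.1 and~3.9.4, Remark~3.9.5). Let
    $X^N$ take values in a compact metric space. Suppose that for each
    $\Phi$ in a dense algebra of continuous functions there are
    martingales $Y_t^N-\int_0^tU_s^Nds$, in filtrations to which the
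    $X^N$ are adapted, such that $Y^N-\Phi(X^N)\to0$ uniformly and the
    $U^N$ are uniformly bounded. Then $(X^N)$ is tight.
  \item \emph{Uniqueness} (Theorem~4.4.2, Corollary~4.4.3). If any two
    solutions of a martingale problem with the same initial law have
    the same one-dimensional distributions, then any two such solutions
    have the same law.
  \item \emph{The neutral resolvent.} Since the neutral Fleming-Viot
    process exists for every starting point (Section~10.4), $G_0$ is
    dissipative (Proposition~4.3.5). That is,
    $\|(\alpha-G_0)\Phi\|\geq\alpha\|\Phi\|$ for $\alpha>0$. Moreover,
    $G_0$ acts on kernels $\phi\in\cC(E^n)$ as the bounded generator of
    a Markov jump process on $E^n$, the Moran model. Hence, for
    $h,\lambda>0$, the operator $1+h\lambda-hG_0$ is a bijection of
    $\Pi_1$, and its inverse extends to an operator $R=R_{h,\lambda}$
    on $\cC(\cP(E))$ with
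    \begin{align}\label{eq:R}
      \|R\|\leq(1+h\lambda)^{-1},\qquad R\,\cB_n\subseteq\cB_n.
    \end{align}
  \end{enumerate}
\end{remark}

\noindent
We now introduce the tilted moments. Let $H$ be the space of Lipschitz
functions on $I$, with the seminorm $|w|:=(\int_0^1w'(v)^2dv)^{1/2}$.
Note that $\max w-\min w\leq|w|$. We call $w$ \emph{small} if
$|w|\leq\delta:=1/100$. For $w\in H$ and a signed measure $\eta$ on
$\cP(E)$, set
\begin{align}\label{eq:norm}
  \|\eta\|_w:=\max_{n\geq1}\;3^{-n}\sup_{\Phi\in\cB_n}|\langle\eta,T_w\Phi\rangle|.
\end{align}
The maximum is attained, because the $n$th term is at most
$3^{-n}\|\eta\|$. By \eqref{eq:flow}, a tilt only shifts the index:
\begin{align}\label{eq:shift}
  \|\eta T_\zeta\|_w=\|\eta\|_{w+\zeta}.
\end{align}

\begin{lemma}[Small tilts]\label{l:tilt}
  There is $K\geq0$, depending only on $\vartheta$, such that the
  following holds for all small $w$ and all signed measures $\eta$.
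  \begin{enumerate}
  \item If $|\langle\eta,\Phi\rangle|\leq2^n$ for all $n$ and
    $\Phi\in\cB_n$, then $\|\eta\|_w\leq1$.
  \item For $h>0$ and $\lambda>K$, we have
    $(1+h(\lambda-K))\,\|\eta R\|_w\leq\|\eta\|_w$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $g:=e^{w-\max w}$ and $\varepsilon:=1/72$. Since
  $e^\delta-1\leq\varepsilon$, we have $0\leq1-g\leq\varepsilon$ and
  $|g(a)/g(b)-1|\leq\varepsilon$ for all $a,b\in E$. Let
  $\Phi=\Phi^{n,\phi}$ with $\|\phi\|\leq1$. The binomial series gives
  \begin{align}\label{eq:series}
    T_w\Phi(x)=\frac{\langle x^n,\phi\cdot g^{\otimes n}\rangle}{(1-\langle x,1-g\rangle)^n}
    =\sum_{k\geq0}\binom{n+k-1}k\varepsilon^k\,\Phi_k(x)
    \qquad\text{with }\Phi_k\in\cB_{n+k}.
  \end{align}
  Under the assumption of~1., we therefore get
  $|\langle\eta,T_w\Phi\rangle|\leq2^n(1-2\varepsilon)^{-n}\leq3^n$, as
  claimed.

  For~2., note that along any segment in $\cP(E)$ the first two
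  derivatives of $\Phi_k$ are bounded by $4(n+k)^2$. So
  \eqref{eq:series} can be differentiated term by term. It follows that
  $T_w\Phi$ is in the domain of the closure of $G_0$, that
  $G_0T_w\Phi$ is given by \eqref{eq:der}, and that
  \begin{align}\label{eq:inverse}
    R(1+h\lambda-hG_0)T_w\Phi=T_w\Phi.
  \end{align}
  To compute $G_0T_w\Phi(x)$, let $r(a):=g(a)/\langle x,g\rangle$, and
  let $y:=r\cdot x$ be the tilted population. The tilt maps
  $(1-s)x+s\delta_a$ to $(1-\tilde s)y+\tilde s\delta_a$, where
  $$\tilde s=\frac{sr(a)}{1-s+sr(a)}=r(a)s+r(a)(1-r(a))s^2+O(s^3).$$
  By the chain rule,
  $$\partial_aT_w\Phi(x)=r(a)\partial_a\Phi(y),\qquad
  \partial_a^2T_w\Phi(x)=r(a)^2\partial_a^2\Phi(y)+2r(a)(1-r(a))\partial_a\Phi(y).$$
  We insert this into \eqref{eq:der}. Since $r(a)x(da)=y(da)$ and
  $r(a)=\int y(db)\,g(a)/g(b)$, we obtain
  \begin{align*}
    G_0T_w\Phi(x)=\res\Phi(y)
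    &+\iint y(da)\,y(db)\Big(\frac{g(a)}{g(b)}-1\Big)(\partial_a^2-2\partial_a)\Phi(y)\\
    &+\iint y(da)\,q(a,db)\Big(\frac{g(b)}{g(a)}\partial_b-\partial_a\Big)\Phi(y).
  \end{align*}
  All three terms are polynomials in $y$. Using that
  $\phi\circ\theta_{kl}$ depends on $n-1$ variables, and the bounds on
  the kernels from Remark~\ref{rem:der}, we find
  \begin{align}\label{eq:conj}
    G_0T_w\Phi=T_w\big(\Psi-n(n-1)\Phi\big),\qquad
    \Psi\in n(n-1)\cB_{n-1}+4\varepsilon n^2\,\cB_{n+2}+5\vartheta n\,\cB_{n+1},
  \end{align}
  where the first summand is absent for $n=1$. As
  $\frac13+36\varepsilon<1$, there is $K\geq0$ such that
  $$\tfrac13n(n-1)+36\varepsilon n^2+15\vartheta n\leq n(n-1)+K
  \qquad\text{for all }n.$$
  Thus $3^{-n}|\langle\eta R,T_w\Psi\rangle|\leq(n(n-1)+K)\|\eta R\|_w$.
  Integrating \eqref{eq:inverse} against $\eta$ and using
  \eqref{eq:conj} now gives
  $$\big(1+h\lambda+hn(n-1)\big)\,3^{-n}|\langle\eta R,T_w\Phi\rangle|
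  \leq\|\eta\|_w+h\big(n(n-1)+K\big)\|\eta R\|_w.$$
  Choose $n$ at which the maximum in \eqref{eq:norm} is attained for
  $\eta R$, and take the supremum over $\Phi\in\cB_n$. The terms with
  $n(n-1)$ cancel, and 2.\ follows.
\end{proof}

\begin{lemma}[Dense range]\label{l:range}
  Let $K':=2\sigma^2L^2/(\gamma\delta^2)$ and $\lambda>K+K'$. If a
  signed measure $\mu$ on $\cP(E)$ satisfies
  $\langle\mu,(\lambda-G)\Phi\rangle=0$ for all $\Phi\in\Pi_1$, then
  $\mu=0$.
\end{lemma}

\begin{proof}
  For $h>0$, put $s:=\sigma\sqrt{2h/\gamma}$ and
  $\rho:=1+h(\lambda-K)$. We first show that $\mu$ is almost invariant
  under a random tilt followed by $R$. Define the signed measure $e_h$
  by
  \begin{align}\label{eq:step}
    \langle\mu,F\rangle=\Enu[\langle\mu,T_{sZ}RF\rangle]+\langle e_h,F\rangle,
    \qquad F\in\cC(\cP(E)).
  \end{align}
  Let $\Phi\in\cB_n$ and $\Psi:=R\Phi\in\cB_n$. By the assumption on
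  $\mu$,
  $$\langle\mu,\Phi\rangle=\langle\mu,\Psi+h(\lambda-G_0)\Psi\rangle
  =\langle\mu,\Psi+h\sel\Psi\rangle
  =\Enu\big[\langle\mu,\Psi+sV_Z\Psi+\tfrac{s^2}2V_Z^2\Psi\rangle\big],$$
  where we used \eqref{eq:centered} in the last step. So
  \eqref{eq:flow} and Taylor's formula for $s\mapsto T_{sZ}\Psi$ give
  $$|\langle e_h,\Phi\rangle|\leq\|\mu\|\,\frac{(sL)^3}6\,n(n+1)(n+2)\leq Ch^{3/2}\,2^n,$$
  with $C$ independent of $n$ and $h$. By Lemma~\ref{l:tilt}.1,
  \begin{align}\label{eq:error}
    \|e_h\|_w\leq Ch^{3/2}\qquad\text{for all small }w.
  \end{align}

  Next comes the maximum principle. Fix $A>0$ and set, for $w\in H$,
  $$\cF_w:=\big\{F\in\cC(\cP(E)):\ \|F\|\leq1\text{ and }
  |\langle\eta,F\rangle|\leq A\|\eta\|_w\text{ for all signed measures }\eta\big\}.$$
  If $w$ is small, $F\in\cF_w$ and $\zeta\in H$, then
  \begin{align}\label{eq:invariant}
    \rho\,T_\zeta RF\in\cF_{w+\zeta}.
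  \end{align}
  Indeed, $\|\rho\,T_\zeta RF\|\leq1$ by \eqref{eq:R}, while
  Lemma~\ref{l:tilt}.2 and \eqref{eq:shift} give
  $$|\langle\eta,\rho\,T_\zeta RF\rangle|\leq A\rho\,\|\eta T_\zeta R\|_w
  \leq A\|\eta T_\zeta\|_w=A\|\eta\|_{w+\zeta}.$$
  We use the weight $c(w):=1+|w|^2/\delta^2$. By \eqref{eq:centered}
  and dominated convergence for difference quotients,
  $\Enu[\int_0^1w'Z'\,dv]=0$. Since $|Z|\leq L$, it follows that
  \begin{align}\label{eq:weight}
    \Enu[c(w+sZ)]\leq c(w)+s^2L^2/\delta^2\leq(1+hK')\,c(w).
  \end{align}
  Consider the number
  $$M:=\sup\Big\{\frac{\langle\mu,F\rangle}{c(w)}:\ w\in H,\ F\in\cF_w\Big\}
  \in[0,\|\mu\|],$$
  which does not depend on $h$. We claim that $M\leq\|\mu\|/2$. Suppose
  otherwise. Since $c(w)>2$ unless $w$ is small, the supremum can then
  be restricted to small $w$. For such $w$ and $F\in\cF_w$,
  \eqref{eq:step}--\eqref{eq:weight} yield
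  $$\langle\mu,F\rangle\leq\frac M\rho\,\Enu[c(w+sZ)]+ACh^{3/2}
  \leq c(w)\Big(M\,\frac{1+hK'}\rho+ACh^{3/2}\Big).$$
  Hence $M$ is at most the last bracket, which means that
  $M(\lambda-K-K')\leq AC\rho\,h^{1/2}$. Letting $h\to0$, we get $M=0$,
  a contradiction. This proves the claim.

  Every polynomial $\Phi$ with $\|\Phi\|\leq1$ belongs to $\cF_0$ if $A$
  is large enough. As $c(0)=1$, it satisfies
  $\langle\mu,\Phi\rangle\leq\|\mu\|/2$. Polynomials are dense, so
  $\|\mu\|\leq\|\mu\|/2$, and $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
  For uniqueness, let $X$ and $X'$ be two solutions with the same
  initial law, and let
  $$\mu:=\int_0^\infty e^{-\lambda t}
  \big(\mathbb P(X_t\in\cdot)-\mathbb P(X'_t\in\cdot)\big)dt.$$
  By the martingale property,
  $\langle\mu,(\lambda-G)\Phi\rangle=\mathbb E[\Phi(X_0)]-\mathbb
  E[\Phi(X'_0)]=0$ for all $\Phi\in\Pi_1$. Lemma~\ref{l:range} shows
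  that $\mu=0$ whenever $\lambda>K+K'$. By uniqueness of Laplace
  transforms and right-continuity, $X_t$ and $X'_t$ have the same law
  for every $t$. Remark~\ref{rem:tools}.2 gives uniqueness.

  For existence and convergence, fix $\Phi\in\Pi_1$ and put
  $$\Phi_N(x,z):=\Phi(x)+\frac\sigma{N\gamma}V_z\Phi(x)
  +\frac{\sigma^2}{N^2\gamma^2}V_z^2\Phi(x).$$
  If $z$ is replaced on the right hand side by its piecewise linear
  interpolation with mesh $1/m$, we get an element of $\Pi$. As
  $m\to\infty$, the kernels converge uniformly, also in $z$, and their
  degrees stay fixed. So these functions and their images under $G_N$
  converge uniformly, and
  $$\Phi_N(X_t^N,Z_t^N)-\int_0^tG_N\Phi_N(X_s^N,Z_s^N)\,ds$$
  is a martingale. Uniformly in $(x,z)$, we have $\Phi_N=\Phi+O(1/N)$
  and, by \eqref{eq:centered},
  \begin{align*}
    G_N\Phi_N&=G_0\Phi+\Big(N\sigma V_z\Phi+\frac{\sigma^2}\gamma V_z^2\Phi\Big)
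    +\Big(\sel\Phi-N\sigma V_z\Phi-\frac{\sigma^2}\gamma V_z^2\Phi\Big)+O(1/N)\\
    &=G\Phi+O(1/N).
  \end{align*}
  By Remark~\ref{rem:tools}.1, $(X^N)$ is tight. In addition, for
  $t_1\leq\dots\leq t_k\leq t\leq t'$ and $F_1,\dots,F_k\in\cC(\cP(E))$,
  $$\mathbb E\Big[\Big(\Phi(X_{t'}^N)-\Phi(X_t^N)-\int_t^{t'}G\Phi(X_s^N)ds\Big)
  \prod_{i=1}^kF_i(X_{t_i}^N)\Big]=O(1/N).$$
  For a limit point of $(X^N)$, the corresponding expectation therefore
  vanishes if the times avoid its countably many fixed discontinuities,
  and by right-continuity it vanishes for all times. Thus, if the law of
  $X_0^N$ converges to $\mu_1$, every limit point solves the
  $(G,\Pi_1,\mu_1)$-martingale problem. Choosing $X_0^N\sim\mu_1$ gives
  existence, and uniqueness gives convergence of the whole sequence.
\end{proof}

\begin{remark}[Scope of the proof]\label{rem:scope}\mbox{}
  \begin{enumerate}
  \item Since solutions exist, $G$ is dissipative. By
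    Lemma~\ref{l:range} and the Hille-Yosida theorem, its closure
    generates a strongly continuous contraction semigroup. So $X$ is a
    Feller process, and $\Pi_1$ is a core.
  \item We only used that $E$ is a compact metric space with a
    continuous map to $I$, and that $q$ is a bounded, weakly continuous
    kernel. Also, $\res$ may be multiplied by a positive constant. This
    amounts to a linear time change and a change of $q$, $\sigma$ and
    $\gamma$.
  \end{enumerate}
\end{remark}

\section{Specialization to two bi-allelic loci}
\label{S3}
We finish with the four-type model from Section~3 of \citet{BHP19}. Let
$E=\{1,2\}\times\{0,1\}$. An individual of type $(k,i)$ mutates at rate
$\vartheta_k$, and the new allele is $0$ with probability $p$ and $1$
otherwise. Take $\nu=\frac12(\delta_z+\delta_{-z})$ with $z(v)=-v$, and
let resampling be given by $\frac12\res$, which is the usual scaling of
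the Wright-Fisher diffusion. For type frequencies $x=(x_{ki})$, write
$\bar x_i:=x_{1i}+x_{2i}$, and define vector fields $m$ and $f$ on the
simplex by
$$m_{k0}(x)=-m_{k1}(x):=\vartheta_k\big(px_{k1}-(1-p)x_{k0}\big),\qquad
f_{k0}(x):=x_{k0}\bar x_1,\qquad f_{k1}(x):=-x_{k1}\bar x_0.$$
Since $\nu$ is now fixed, the assumption $2\sigma^2/\gamma<1$ in
Theorem~2 of \citet{BHP19} does restrict the model. It can be dropped.

\begin{theorem}[Limit of fast fluctuations for four types]\label{T2}
  Let $\sigma\geq0$ and $\gamma>0$. If $X^N(0)\Rightarrow X(0)$, then
  $X^N\Rightarrow X$, where $X$ is the unique weak solution in the
  simplex, started in $X(0)$, of
  $$dX_a=\Big(m_a(X)+\frac{\sigma^2}\gamma(\bar X_1-\bar X_0)f_a(X)\Big)dt
  +\sum_{b\neq a}\sqrt{X_aX_b}\,dW_{ab}+\sigma\sqrt{2/\gamma}\,f_a(X)\,dW,
  \qquad a\in E.$$
  Here, $W$ and $W_{ab}=-W_{ba}$, one for each unordered pair of types,
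  are independent Brownian motions.
\end{theorem}

\begin{proof}
  By Remark~\ref{rem:scope}.2, Theorem~\ref{T1} applies, and it remains
  to write out the limiting generator. We have $\mut=m\cdot\nabla$ and
  $V_{\pm z}=\pm f\cdot\nabla$. From
  $(f\cdot\nabla)\bar x_0=-(f\cdot\nabla)\bar x_1=\bar x_0\bar x_1$, we
  get $(f\cdot\nabla)f=(\bar x_1-\bar x_0)f$. Hence the generator is
  $$\Big(m+\frac{\sigma^2}\gamma(\bar x_1-\bar x_0)f\Big)\cdot\nabla
  +\frac12\sum_{a,b\in E}\Big(x_a(\delta_{ab}-x_b)+\frac{2\sigma^2}\gamma f_af_b\Big)
  \frac{\partial^2}{\partial x_a\partial x_b}.$$
  The solutions of its martingale problem are exactly the weak
  solutions of the stated equation \citep[Section~5.3]{EK86}.
\end{proof}

\end{document}
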